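\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Sp}{\mathcal{S}^p}
\newcommand{\Hp}{\mathcal{H}^p}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textit{Step #1.}}\ }

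\title{Propagation of chaos for weakly interacting nonlinear Snell envelopes:\\ the sharp threshold and the optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mean-field reflected backward stochastic differential equations (BSDEs) with jumps whose c\`adl\`ag obstacle is $\gamma_1$-Lipschitz in the solution and $\gamma_2$-Lipschitz in its law. For Lipschitz drivers and data in $L^p$, $p\ge2$, we prove that the condition $\gamma_1+\gamma_2<1$ suffices for the well-posedness of the equation, for that of its particle system, and for propagation of chaos of the whole solution $(Y,Z,U,K)$. All three statements fail when $\gamma_1+\gamma_2=1$. We also determine the exact worst-case rate of convergence when the interaction is Lipschitz for the $r$-Wasserstein distance, $1\le r\le p$. For $p>2r$ it is $n^{-1/(2r)}$ for $Y$ and $n^{-1/(4r)}$ for $(Z,U,K)$. The obstacle may be unbounded, the solution may jump at predictable times, and no comparison principle is required.
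\end{abstract}

\section{Introduction}

A system of $n$ weakly interacting particles propagates chaos if any fixed number of them behave, for large $n$, like independent copies of one nonlinear process. The concept is due to Kac \cite{k56}, and the classical theory, including the coupling method used below, is presented in Sznitman \cite{s91}. We are interested in systems whose terminal configuration is prescribed and in which each particle must stay above a level that depends on the whole population.

The dynamics of such a particle is a reflected BSDE. Nonlinear BSDEs go back to Pardoux and Peng \cite{pp90}, Poisson noise was added by Tang and Li \cite{tl94}, and reflection by El Karoui et al.\ \cite{ekppq97}. For c\`adl\`ag obstacles and the link with nonlinear optimal stopping we refer to \cite{ho16,qs14}.

Mean-field BSDEs originate in \cite{bdlp09,blp09}. With life insurance in view, Djehiche, Elie and Hamad\`ene \cite{deh19} introduced constraints of the form $Y_t\ge h(t,Y_t,\P_{Y_t})$. Let $\gamma_1$ and $\gamma_2$ be the Lipschitz constants of $h$ in its last two arguments. In a Brownian filtration, well-posedness for $L^p$ data, $p>1$, is proved in \cite{deh19} and in Hu, Moreau and Wang \cite{hmw22} when
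\[
(\gamma_1+\gamma_2)^{p-1}\Big(\big(\tfrac{p}{p-1}\big)^p\gamma_1+\gamma_2\Big)<1 .
\]
The weaker condition $\gamma_1+\gamma_2<1$ is reached in \cite{deh19} for $p=1$ and drivers that do not depend on $z$, and in \cite{hmw22} for bounded data. These results concern the limit equation.

Particle approximations have been studied without reflection in \cite{bdlp09,lt22}, and recently by Gao, Hu and Wen \cite{ghw26}, who obtain sharp rates when there is a smooth decoupling field. With reflection, see Li \cite{l14} and, for constraints on an expectation, \cite{bh21,l26,q23}. The work closest to ours is that of Djehiche, Dumitrescu and Zeng \cite{ddz21}, who introduced the particle system studied here. (We quote the arXiv version.) They prove well-posedness if $\gamma_1^p+\gamma_2^p<2^{2-3p/2}$, convergence of $Y$ at fixed times if $\gamma_1^p+\gamma_2^p<2^{2-5p/2}$, and convergence of the whole solution if
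\begin{equation}\label{old}
p>2\quad\text{and}\quad \gamma_1^p+\gamma_2^p<2^{2-5p/2}\Big(\frac{p-\kappa}{2p}\Big)^{p/\kappa}\quad\text{for some }\kappa\in[2,p).
\end{equation}
They assume moreover that $\sup_{y,\mu}|h(\cdot,y,\mu)|$ is in $\Sp$, that the driver satisfies the monotonicity condition in $u$ behind the comparison principle, and, for the convergence results, that the limit has no predictable jumps. No rate is given. Their approach is carried over to Dynkin games in \cite{dd22}. Lin and Xu \cite{lx25} treat marked point processes, for continuous obstacles and under a condition which implies $\gamma_1^2+\gamma_2^2<1/2$. In the Poisson case they obtain a rate when the terminal value and the obstacle are bounded.

\paragraph{Main contributions.} Let the data be $p$-integrable, $p\ge2$, and let the coefficients be Lipschitz for the Wasserstein distance $\W_r$, where $1\le r\le p$. The setting of \cite{ddz21} is $r=p$.

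First, we prove well-posedness of both equations and propagation of chaos for $(Y,Z,U,K)$ under the condition
\begin{equation}\label{sharp}
\gamma_1+\gamma_2<1
\end{equation}
(Theorems \ref{mf}, \ref{ps} and \ref{chaos}). The case $p=2$ is included, and the three additional hypotheses of \cite{ddz21} are removed. For the Brownian limit equation, the first of them had already been removed in \cite{hmw22}. The threshold in \eqref{sharp} cannot be raised (Proposition \ref{critical}).

Second, we quantify the convergence. Set
\begin{equation}\label{rate}
\eps_n:=\begin{cases}
n^{-1/(2r)},& p>2r,\\
\big(n^{-1}\log(n+1)\big)^{1/(2r)},& p=2r,\\
n^{1/p-1/r},& r\le p<2r.
\end{cases}
\end{equation}
Up to the error in the terminal values, the $L^p$ error is $O(\eps_n)$ for $Y$, uniformly in time, and $O(\sqrt{\eps_n})$ for $(Z,U,K)$ (Theorem \ref{main}). No modulus of continuity in time is imposed on the obstacle.

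Third, we prove matching worst-case lower bounds for every pair $(r,p)$, including the logarithm at $p=2r$ (Theorem \ref{lower}). They hold for every coupling of the particles with their limit. In particular, the loss of a square root between $Y$ and $(Z,K)$ really occurs.

The upper bounds rest on two results. Proposition \ref{domination} shows that, on a short interval, the difference of two solutions of reflected BSDEs is bounded by the \emph{linear} Snell envelope of the difference of the obstacles, plus a small remainder. Since the Snell envelope is an idempotent operation, it defines a norm in which the fixed point argument loses no constant. Theorem \ref{LLN} shows that the one-dimensional rates of Fournier and Guillin \cite{fg15} hold for semimartingales with the supremum over time inside the expectation. Bounds of this type go back to Horowitz and Karandikar \cite{hk94}, who assume moment conditions on the increments and obtain a slower rate.

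\paragraph{Organization of the paper.} The limit equation is solved in Section 2 and the particle system in Section 3. Section 4 contains the law of large numbers, the propagation of chaos and the lower bounds. The estimates on ordinary reflected BSDEs are proved in the appendix, which is independent of Sections 2--4.

\paragraph{Notation.} We fix $T>0$, $p\ge2$ and $r\in[1,p]$. The space $(\Omega,\Fc,\P)$ carries a real Brownian motion $B$ and an independent Poisson random measure $N$ on $[0,T]\times\R^*$ with $\sigma$-finite intensity $dt\,\nu(de)$. We write $\tilde N$ for the compensated measure and $\mathbb F=(\Fc_t)$ for the completed filtration of $(B,N)$. Independent copies live on $\Omega^{\mathbb N}$: if $X$ is any random object on $\Omega$, then $X^i$ is $X$ evaluated at the $i$th coordinate. The completed filtration of $(B^j,N^j)_{j\le n}$ is $\mathbb F^n=(\Fc^n_t)$, and we identify $\mathbb F^1$ with $\mathbb F$. The filtration and the time interval $[a,b]\subset[0,T]$ in the following definitions will be clear from the context.
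\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\P)$, $\E_t$ is the conditional expectation at time $t$, and $X^*:=\sup_t|X_t|$. An integral from $t$ to $b$ is over $(t,b]$.
\item $\Sp$ is the space of real c\`adl\`ag adapted processes with $\|X\|_{\Sp}:=\|X^*\|_p<\infty$. Its predictable nondecreasing elements starting from $0$ form the set $\Ap$.
\item $\Hb:=\R\times L^2(\nu)$. We denote by $|\cdot|$ the Hilbert norms of $\Hb$ and $\Hb^n$, and treat the pair $V=(Z,U)$ as one unknown.
\item $\|V\|_{\Hp}:=\|(\int_a^b|V_s|^2ds)^{1/2}\|_p$, and $\Hp$ is the space of predictable $\Hb^n$-valued processes for which this norm is finite. For $V=(Z^{(j)},U^{(j)})_{j\le n}\in\Hp$,
\[
M(V)_t:=\sum_{j=1}^n\Big(\int_a^tZ^{(j)}_sdB^j_s+\int_a^t\!\int_{\R^*}U^{(j)}_s(e)\tilde N^j(ds,de)\Big).
\]
This martingale has predictable bracket $\int_a^\cdot|V_s|^2ds$ and does not jump at predictable times. Every square integrable martingale starting from $0$ is of this form, with $V\in\mathcal H^2$.
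\item $\mathcal P_r(\R)$ is the set of probability measures with a finite moment of order $r$, with the distance $\W_r$. For $\mathbf x\in\R^n$ we put $L_n[\mathbf x]:=\frac1n\sum_i\delta_{x^i}$ and $|\mathbf x|_{p,n}:=(\frac1n\sum_i|x^i|^p)^{1/p}$. Since $r\le p$,
\begin{equation}\label{wass}
\W_r(L_n[\mathbf x],L_n[\mathbf y])\le|\mathbf x-\mathbf y|_{p,n},\qquad \W_r(\P_X,\P_{X'})\le\|X-X'\|_p .
\end{equation}
\item For a nonnegative $X\in\Sp$, the Snell envelope $\Rc X$ is the smallest c\`adl\`ag supermartingale on $[a,b]$ that dominates $X$. By minimality, $\Rc$ is monotone, positively homogeneous and subadditive, and $(\Rc X)_t\le\E_t[X^*]$. With Doob's inequality, we get
\begin{equation}\label{snell}
\Rc\Rc X=\Rc X,\qquad \|X\|_{\Sp}\le\|\Rc X\|_{\Sp}\le2\|X\|_{\Sp}.
\end{equation}
\end{itemize}
The letters $c,C$ stand for positive constants that may change between occurrences. They depend at most on $p,r,T$ and the Lipschitz constants $C_f,\gamma_1,\gamma_2$, and never on $n$.

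\section{Well-posedness of the mean-field reflected BSDE with jumps}

We begin with the limit equation.

\begin{Definition}
A solution of the mean-field reflected BSDE with data $(\xi,f,h)$ is a triple $(Y,V,K)\in\Sp\times\Hp\times\Ap$ in the filtration $\mathbb F$, with $V=(Z,U)$, such that
\begin{equation}\label{MF}
\begin{cases}
Y_t=\xi+\int_t^Tf(s,Y_s,V_s,\P_{Y_s})ds+K_T-K_t-\int_t^TdM(V)_s,& t\in[0,T],\\[2pt]
Y_t\ge h(t,Y_t,\P_{Y_t}),& t\in[0,T),\\[2pt]
\int_0^T\big(Y_{t-}-h(t-,Y_{t-},\P_{Y_{t-}})\big)dK_t=0 .
\end{cases}
\end{equation}
\end{Definition}

\begin{Assumption}\label{A} The data have the following properties.
\begin{itemize}
\item[(i)] For each $(y,v,\mu)\in\R\times\Hb\times\mathcal P_r(\R)$, the process $f(\cdot,y,v,\mu)$ is progressively measurable, and
\[
|f(t,y,v,\mu)-f(t,y',v',\mu')|\le C_f\big(|y-y'|+|v-v'|+\W_r(\mu,\mu')\big).
\]
\item[(ii)] For each $(y,\mu)\in\R\times\mathcal P_r(\R)$, the process $h(\cdot,y,\mu)$ is adapted and c\`adl\`ag, and
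\[
|h(t,y,\mu)-h(t,y',\mu')|\le\gamma_1|y-y'|+\gamma_2\W_r(\mu,\mu').
\]
\item[(iii)] $\xi$ is $\Fc_T$-measurable, and $\Lambda:=\|\xi\|_p+\|f(\cdot,0,0,\delta_0)\|_{\Hp}+\|h(\cdot,0,\delta_0)\|_{\Sp}<\infty$.
\end{itemize}
\end{Assumption}

\begin{Remark}
At $t=T$ the constraint would read $\xi\ge h(T,\xi,\P_\xi)$. This is a condition on the data, and it is assumed in \cite{ddz21}. Omitting it allows us to give the particles independent terminal values. If $f$ also satisfies the monotonicity condition in $u$ of \cite{ddz21}, then $Y$ is a nonlinear Snell envelope (see \cite{qs14}). We shall not use this representation.
\end{Remark}

An elementary change of obstacle removes the dependence on $y$. Under \eqref{sharp} we set
\[
\gamma:=\frac{\gamma_2}{1-\gamma_1}<1,\qquad \theta:=\frac{1+\gamma}2<1 .
\]

\begin{Lemma}\label{reduction}
Let Assumption \ref{A} and \eqref{sharp} hold, and let $H(t,\mu)$ be the fixed point of $h(t,\cdot,\mu)$. Then $H$ is $\gamma$-Lipschitz in $\mu$, each $H(\cdot,\mu)$ is adapted and c\`adl\`ag, and $\|H(\cdot,\delta_0)\|_{\Sp}\le\Lambda/(1-\gamma_1)$. Moreover, $y-h(t,y,\mu)$ and $y-H(t,\mu)$ have the same sign and vanish together. The same is true with $t-$ in place of $t$.
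\end{Lemma}

\begin{proof}
The fixed point is the limit of the Picard iterates, so it is adapted. The difference quotients of $y\mapsto y-h(t,y,\mu)$ are at least $1-\gamma_1$. This gives the assertion on signs, and
\[
(1-\gamma_1)|y-H(t,\mu)|\le|y-h(t,y,\mu)|,\qquad y\in\R .
\]
Taking $y=H(t,\mu')$ gives the Lipschitz bound, and $y=0$ gives the bound in $\Sp$. Taking $y=H(t_0,\mu)$ and $t\downarrow t_0$ gives right continuity. Finally, let $y$ be the fixed point of the contraction $h(t_0-,\cdot,\mu)$ and let $t\uparrow t_0$. We find that $H(t_0-,\mu)$ exists and equals $y$, which proves the last assertion.
\end{proof}

Consequently, $h$ may be replaced by $H$ in both the constraint and the flatness condition.

We now freeze the measure argument. A \emph{flow} on $[a,b]$ is an $\mathbb F^n$-adapted c\`adl\`ag $\mathcal P_r(\R)$-valued process $m$ such that $\W_r(m,\delta_0)\in\Sp$. Examples are $(\P_{y_t})$ for $y\in\Sp$ and $(L_n[\mathbf y_t])$ for $\mathbf y\in(\Sp)^n$. Their left limits are $\P_{y_{t-}}$ and $L_n[\mathbf y_{t-}]$, by \eqref{wass} and dominated convergence. If $m$ is a flow and $i\le n$, the process $H^i(t,m_t)$ belongs to $\Sp$ and has left limits $H^i(t-,m_{t-})$. For $\zeta\in L^p(\Fc^n_b)$, let $\Yc^i[m,\zeta]$ be the first component of the solution of the ordinary reflected BSDE on $[a,b]$ with
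\[
\text{terminal value }\zeta,\qquad\text{driver }(y,v_1,\dots,v_n)\mapsto f^i(t,y,v_i,m_t),\qquad\text{obstacle }H^i(t,m_t).
\]
It is well defined by Proposition \ref{existence}.

\begin{Lemma}\label{frozen}
Let Assumption \ref{A} and \eqref{sharp} hold. There is $\ell>0$, depending only on $p,C_f,\gamma$, with the following property. Let $b-a\le\ell$, let $m,m'$ be flows on $[a,b]$, and put $w:=\W_r(m,m')$. For all $i\le n$ and $\zeta,\zeta'\in L^p(\Fc^n_b)$ there is a nonnegative $Q\in\Sp$ such that
\[
\big|\Yc^i[m,\zeta]-\Yc^i[m',\zeta']\big|\le\gamma\,\Rc w+Q,\qquad
\|Q\|_{\Sp}\le\frac{1-\gamma}4\|w\|_{\Sp}+C\|\zeta-\zeta'\|_p .
\]
\end{Lemma}

\begin{proof}
The obstacles differ by at most $\gamma w$ and the drivers by at most $C_fw$. Take $\ell\le\ell_0$, and apply Proposition \ref{domination} with $P_t:=\gamma(\Rc w)_t+\E_t|\zeta-\zeta'|$. The difference of the solutions is at most $P+Q'$, where, by \eqref{snell} and Doob's inequality,
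\[
\|Q'\|_{\Sp}\le C\sqrt{b-a}\,\big(\|w\|_{\Sp}+\|\zeta-\zeta'\|_p\big)
\]
with $C=C(p,C_f)$. It remains to put $Q_t:=Q'_t+\E_t|\zeta-\zeta'|$ and to require $C\sqrt\ell\le(1-\gamma)/4$.
\end{proof}

\begin{Theorem}\label{mf}
Under Assumption \ref{A} and \eqref{sharp}, equation \eqref{MF} has exactly one solution, and
\begin{equation}\label{apriori}
\|Y\|_{\Sp}+\|V\|_{\Hp}+\|M(V)\|_{\Sp}+\|K_T\|_p\le C\Lambda .
\end{equation}
\end{Theorem}

\begin{proof} We take $n=1$ and argue in two steps.
\step1 \textit{Existence and uniqueness.} Let $b-a\le\ell$ and $\zeta\in L^p(\Fc_b)$. For $y\in\Sp$ on $[a,b]$, define $\Phi(y):=\Yc^1[(\P_{y_t}),\zeta]$. For two arguments $y,y'$, the function $w_t=\W_r(\P_{y_t},\P_{y'_t})$ is bounded by the constant $\|y-y'\|_{\Sp}$, and hence so is $\Rc w$. Lemma \ref{frozen} yields
\[
\|\Phi(y)-\Phi(y')\|_{\Sp}\le\theta\|y-y'\|_{\Sp}.
\]
By Lemma \ref{reduction}, the fixed points of $\Phi$ are exactly the first components of the solutions of \eqref{MF} on $[a,b]$ with terminal value $\zeta$. The other components are then determined by Proposition \ref{existence}. Solutions can be restricted to subintervals and concatenated. Backward induction along a partition of $[0,T]$ of mesh at most $\ell$ therefore gives a unique global solution.

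\step2 \textit{The bound.} Compare $\Phi(0)$ with the zero solution of the equation with zero data. Proposition \ref{domination}, with $P_t=\E_t[|\zeta|+H(\cdot,\delta_0)^*]$, gives $\|\Phi(0)\|_{\Sp}\le C(\|\zeta\|_p+\Lambda)$. The norm of the fixed point is at most $\|\Phi(0)\|_{\Sp}/(1-\theta)$. By induction, $\|Y\|_{\Sp}\le C\Lambda$ on $[0,T]$, and so $\|f(\cdot,0,0,\P_{Y_\cdot})\|_{\Hp}\le C\Lambda$. The remaining terms are bounded by Proposition \ref{sqrt}, again by comparison with the zero solution.
\end{proof}

\section{The system of weakly interacting Snell envelopes}

Let $\xi^{1,n},\dots,\xi^{n,n}$ be arbitrary elements of $L^p(\Fc^n_T)$. We look for $(Y^{i,n},V^{i,n},K^{i,n})\in\Sp\times\Hp\times\Ap$, $i\le n$, in the filtration $\mathbb F^n$, such that
\begin{equation}\label{PS}
\begin{cases}
Y^{i,n}_t=\xi^{i,n}+\int_t^Tf^i(s,Y^{i,n}_s,V^{i,i,n}_s,L_n[\Ybf^n_s])ds+K^{i,n}_T-K^{i,n}_t-\int_t^TdM(V^{i,n})_s,\\[2pt]
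Y^{i,n}_t\ge h^i(t,Y^{i,n}_t,L_n[\Ybf^n_t]),\qquad t\in[0,T),\\[2pt]
\int_0^T\big(Y^{i,n}_{t-}-h^i(t-,Y^{i,n}_{t-},L_n[\Ybf^n_{t-}])\big)dK^{i,n}_t=0 .
\end{cases}
\end{equation}
Here $\Ybf^n:=(Y^{1,n},\dots,Y^{n,n})$, and $V^{i,j,n}=(Z^{i,j,n},U^{i,j,n})$, $j\le n$, are the coordinates of $V^{i,n}$. For deterministic $f$ and $h$ this is the system of \cite[Section 3]{ddz21}. Random coefficients correspond to the last remark of \cite[Section 4]{ddz21}.

On an interval $[a,b]$, we equip $(\Sp)^n$ with
\[
\|\mathbf y\|_*:=\big\|\Rc\,|\mathbf y|_{p,n}\big\|_{\Sp}.
\]
By the properties of $\Rc$, this is a norm equivalent to the product norm.

\begin{Lemma}\label{vector}
In the setting of Lemma \ref{frozen}, let $\boldsymbol\zeta,\boldsymbol\zeta'\in L^p(\Fc^n_b)^n$, and put $\mathbf X:=(\Yc^i[m,\zeta_i])_{i\le n}$ and $\mathbf X':=(\Yc^i[m',\zeta'_i])_{i\le n}$. Then
\[
\|\mathbf X-\mathbf X'\|_*\le\theta\|\Rc w\|_{\Sp}+C\big\||\boldsymbol\zeta-\boldsymbol\zeta'|_{p,n}\big\|_p .
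\]
\end{Lemma}

\begin{proof}
Let $\mathbf Q=(Q_1,\dots,Q_n)$ be the remainders given by Lemma \ref{frozen}. The term $\gamma\Rc w$ is the same for all particles, so $|\mathbf X-\mathbf X'|_{p,n}\le\gamma\Rc w+|\mathbf Q|_{p,n}$. As $\Rc$ is subadditive and idempotent,
\[
\Rc|\mathbf X-\mathbf X'|_{p,n}\le\gamma\Rc w+\Rc|\mathbf Q|_{p,n}.
\]
By \eqref{snell} and Minkowski's inequality,
\[
\big\|\Rc|\mathbf Q|_{p,n}\big\|_{\Sp}\le2\Big(\frac1n\sum_{i=1}^n\|Q_i\|_{\Sp}^p\Big)^{1/p}\le\frac{1-\gamma}2\|\Rc w\|_{\Sp}+C\big\||\boldsymbol\zeta-\boldsymbol\zeta'|_{p,n}\big\|_p .
\]
Since $\gamma+(1-\gamma)/2=\theta$, the lemma follows.
\end{proof}

\begin{Theorem}\label{ps}
Under Assumption \ref{A} and \eqref{sharp}, the system \eqref{PS} has exactly one solution for every $n\ge1$.
\end{Theorem}

\begin{proof}
Let $b-a\le\ell$, fix $\boldsymbol\zeta\in L^p(\Fc^n_b)^n$, and define $\Psi(\mathbf y):=(\Yc^i[L_n[\mathbf y],\zeta_i])_{i\le n}$. For two arguments, \eqref{wass} gives $w\le|\mathbf y-\mathbf y'|_{p,n}$. Lemma \ref{vector} then shows that
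\[
\|\Psi(\mathbf y)-\Psi(\mathbf y')\|_*\le\theta\|\mathbf y-\mathbf y'\|_* .
\]
So $\Psi$ has a unique fixed point, and we conclude as in Step 1 of the proof of Theorem \ref{mf}.
\end{proof}

The next examples show that \eqref{sharp} cannot be weakened. They also cover $\gamma_1+\gamma_2>1$, since Lipschitz constants may always be increased.

\begin{Proposition}[The critical case]\label{critical}
Let $\gamma_1,\gamma_2\ge0$ with $\gamma_1+\gamma_2=1$, and let $f=0$ and $\xi=\xi^{i,n}=0$.
\begin{itemize}
\item[(i)] For $h(t,y,\mu)=\gamma_1y+\gamma_2\int x\,\mu(dx)+T-t$, neither \eqref{MF} nor \eqref{PS} has a solution.
\item[(ii)] Let $\chi(y)=(y\vee0)\wedge1$ and $h(t,y,\mu)=\gamma_1\chi(y)+\gamma_2\int\chi\,d\mu$. Both equations have infinitely many solutions, and \eqref{PS} has a sequence of solutions with $\Ybf^n$ exchangeable but not chaotic.
\end{itemize}
\end{Proposition}

\begin{proof}
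(i) Taking the expectation of the constraint, or its average over the particles, gives $0\ge T-t$ for $t<T$.

(ii) If $y:[0,T]\to[0,1]$ is continuous and nonincreasing with $y_T=0$, then $(y,0,y_0-y)$ solves \eqref{MF}, with equality in the constraint. Likewise, let $S$ be any $[0,1]$-valued c\`adl\`ag $\mathbb F^n$-supermartingale with $S_T=0$. Its Doob--Meyer decomposition gives a solution of \eqref{PS} with $Y^{i,n}=S$ for all $i$. Choose
\[
S_t=(1-t/T)\,\P\big(B^1_{T/2}+\dots+B^n_{T/2}>0\,\big|\,\Fc^n_t\big).
\]
For every $n\ge2$, the law of $(Y^{1,n}_{T/2},Y^{2,n}_{T/2})$ is $\frac12\delta_{(0,0)}+\frac12\delta_{(1/2,1/2)}$, which is not a product measure.
\end{proof}

\section{Propagation of chaos and its optimal rate}

\subsection{Preliminaries}

We need a law of large numbers which is uniform in time and allows jumps of any kind. We use two facts from empirical process theory.

Let $\mathcal G$ be a class of measurable functions of a random element $X$, all bounded in absolute value by a measurable function $G$. Let $N_{[\,]}(\eta)$ be the least number of brackets $\{g:g_1\le g\le g_2\}$ with $\|(g_2-g_1)(X)\|_2\le\eta$ needed to cover $\mathcal G$. For independent copies $X^i$ of $X$, the bracketing inequality \cite[Theorem 2.14.2]{vw96} states that, with a universal constant $C$,
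\begin{equation}\label{bracketing}
\E\sup_{g\in\mathcal G}\Big|\frac1n\sum_{i=1}^ng(X^i)-\E g(X)\Big|\le\frac C{\sqrt n}\int_0^{\|G(X)\|_2}\sqrt{1+\log N_{[\,]}(\eta)}\,d\eta .
\end{equation}
The suprema that occur below can be restricted to countable sets, so they are measurable.

Next, let $\mathcal L$ be the set of $1$-Lipschitz functions on $\R$ that vanish at $0$. For all $R,\eta>0$, their restrictions to $[-R,R]$ have an $\eta$-net in the uniform norm with at most $\exp(CR/\eta)$ elements. This is the Kolmogorov--Tikhomirov bound \cite[Theorem 2.7.1]{vw96}, after rescaling.

\begin{Theorem}[Uniform law of large numbers]\label{LLN}
Let $Y=Y_0+M+A$, where $M$ is a c\`adl\`ag martingale, $A$ is an adapted c\`adl\`ag process with total variation process $|A|$, and $M_0=A_0=0$. Suppose that
\[
\Lambda_Y:=\|Y_0\|_p+\|M\|_{\Sp}+\big\||A|_T\big\|_p<\infty .
\]
Let $\Ybf=(Y^1,\dots,Y^n)$ consist of independent copies of $Y$. Then, with $\eps_n$ as in \eqref{rate} and $C=C(p,r)$,
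\begin{equation}\label{rho}
\rho_n:=\Big\|\sup_{0\le t\le T}\W_r(L_n[\Ybf_t],\P_{Y_t})\Big\|_p\le C\Lambda_Y\eps_n .
\end{equation}
If $r=p$, in which case $\eps_n=1$, we still have $\rho_n\to0$.
\end{Theorem}

\begin{proof}
By scaling we may assume that $\Lambda_Y=1$.

\step1 \textit{Reduction to Lipschitz test functions.} Put $q:=p/r$, $\iota(y):=y|y|^{r-1}$, $X:=\iota(Y)$ and $F:=X^*$, so that $\|F\|_q\le1$. The map $\iota$ is a bijection of $\R$ and $|y-y'|^r\le2^{r-1}|\iota(y)-\iota(y')|$. (This is the observation behind Ebralidze's inequality \cite{e71}.) By Kantorovich--Rubinstein duality,
\[
\sup_t\W_r^r(L_n[\Ybf_t],\P_{Y_t})\le2^{r-1}S_n,\qquad
S_n:=\sup_{t\le T,\ \varphi\in\mathcal L}\Big|\frac1n\sum_{i=1}^n\varphi(X^i_t)-\E\varphi(X_t)\Big| .
\]
It suffices to show that $\|S_n\|_q\le C\eps_n^r$, and that $\E S_n\to0$ when $q=1$.

\step2 \textit{A partition of $[0,T]$.} The function $v(t):=\E\big[[M]_t^{p/2}+|A|_t^p\big]$ is nondecreasing and right continuous. By the Burkholder--Davis--Gundy (BDG) inequality, $v(T)\le C$. Given $\eta\in(0,1]$, consider the nonempty sets among
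\[
\{t:\ j\eta^p\le v(t)<(j+1)\eta^p\},\qquad j=0,1,\dots
\]
They partition $[0,T]$ into at most $C\eta^{-p}$ intervals. By right continuity, each such interval $I$ has a smallest element $t_I$. We have $(y-x)^k\le y^k-x^k$ for $0\le x\le y$ and $k\ge1$. Since $p\ge2$, the BDG inequality therefore gives, for $t\in I$,
\[
\E\sup_{t_I\le s\le t}|Y_s-Y_{t_I}|^p\le C\big(v(t)-v(t_I)\big)\le C\eta^p .
\]
By monotone convergence the same bound holds for the supremum over $I$. As $|X_t-X_s|\le r(Y^*)^{r-1}|Y_t-Y_s|$, H\"older's inequality yields
\begin{equation}\label{osc}
\|O_I\|_q\le C\eta,\qquad O_I:=\sup_{t\in I}|X_t-X_{t_I}| .
\end{equation}

\step3 \textit{The mean of $S_n$.} Let $R=2^J$ for an integer $J\ge0$, let $\pi_R$ be the projection of $\R$ onto $[-R,R]$, and set
\[
\sigma:=R^{(1-q/2)^+},\qquad \Sigma:=\sum_{k=0}^J2^{k(1-q/2)}\ge\sigma .
\]
We apply \eqref{bracketing} to the functions $X\mapsto\varphi(\pi_RX_t)$, with $\varphi\in\mathcal L$ and $t\le T$. They are bounded by $F\wedge R$, and $\|F\wedge R\|_2\le\sigma$.

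Fix $u\in(0,1]$. For each $k\le J$, choose a net of $\mathcal L$ on $[-2^k,2^k]$ with accuracy $\sigma u2^{kq/2}$. Use the net of index $0$ on $[-1,1]$, and the net of index $k\ge1$ on $\{2^{k-1}<|x|\le2^k\}$. This produces at most $\exp(C\Sigma/(\sigma u))$ Borel functions, and each $\varphi\in\mathcal L$ satisfies, for one such function $\psi$,
\[
|\varphi(x)-\psi(x)|\le\sigma u(1+2|x|)^{q/2},\qquad |x|\le R .
\]
Take the partition of Step 2 with $\eta=u^2$. For $t\in I$,
\[
|\varphi(\pi_RX_t)-\psi(\pi_RX_{t_I})|\le O_I\wedge(2R)+\sigma u(1+2F)^{q/2}.
\]
The right-hand side has $L^2$ norm at most $C\sigma u$. Indeed, by \eqref{osc} the norm of its first term is at most $Cu^2$ if $q\ge2$, and at most $(2R)^{1-q/2}(Cu^2)^{q/2}$ if $1\le q<2$. Thus the pairs $(I,\psi)$ define brackets of size $C\sigma u$ that cover the class. There are at most $Cu^{-2p}\exp(C\Sigma/(\sigma u))$ of them. Since $\Sigma\ge\sigma$, it follows that $1+\log N_{[\,]}(x)\le C\Sigma/x$ for $0<x\le\sigma$. Finally, $|\varphi(X_t)-\varphi(\pi_RX_t)|\le(F-R)^+$. Hence
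\begin{equation}\label{mean}
\E S_n\le C\sqrt{\sigma\Sigma/n}+2\,\E(F-R)^+ .
\end{equation}
Letting $n\to\infty$ and then $R\to\infty$ shows that $\E S_n\to0$ for every $q\ge1$.

Now choose $J$ so that $n^{1/q}\le R<2n^{1/q}$. Then $\E(F-R)^+\le R^{1-q}\le n^{1/q-1}$. The product $\sigma\Sigma$ is bounded if $q>2$, equals $J+1$ if $q=2$, and is at most $Cn^{2/q-1}$ if $q<2$. In each case \eqref{mean} gives $\E S_n\le C\eps_n^r$.

\step4 \textit{The $q$th moment, for $q>1$.} We use Yurinskii's decomposition \cite{y74}. Write $S_n-\E S_n=\sum_id_i$, where
\[
d_i:=\E[S_n\mid X^1,\dots,X^i]-\E[S_n\mid X^1,\dots,X^{i-1}].
\]
Replacing $X^i$ by an independent copy $\bar X$ changes $S_n$ by at most $(F^i+\bar X^*)/n$. Therefore $|d_i|\le(F^i+\E F)/n$ and $\|d_i\|_q\le2/n$. By Burkholder's inequality,
\[
\|S_n-\E S_n\|_q\le C\Big\|\Big(\sum_id_i^2\Big)^{1/2}\Big\|_q\le Cn^{\max(1/2,1/q)-1}\le C\eps_n^r .
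\]
The second inequality is Minkowski's inequality in $L^{q/2}$ if $q\ge2$, and the subadditivity of $x^{q/2}$ if $q<2$.
\end{proof}

\subsection{Propagation of chaos}

Let $(Y,V,K)$ be the solution of \eqref{MF}, let $(Y^i,V^i,K^i)$ be its copies, and put $\mu_t:=\P_{Y_t}$. By \eqref{apriori}, Theorem \ref{LLN} applies to $Y$ with
\[
M=M(V),\qquad A=-\int_0^\cdot f(s,Y_s,V_s,\mu_s)ds-K,\qquad \Lambda_Y\le C\Lambda .
\]
From now on $\rho_n$ is the quantity \eqref{rho} for this process. We denote by $V^i\mathbf e_i$ the $\Hb^n$-valued process whose $i$th coordinate is $V^i$ and whose other coordinates vanish. The error in the terminal values is measured by
\[
e_{i,n}:=\|\xi^{i,n}-\xi^i\|_p+\Big(\frac1n\sum_{j=1}^n\|\xi^{j,n}-\xi^j\|_p^p\Big)^{1/p}.
\]
If the pairs $(\xi^{j,n},\xi^j)$ are exchangeable, as in the proofs of \cite{ddz21}, then $e_{i,n}=2\|\xi^{1,n}-\xi^1\|_p$. We do not assume this. The following is our main result.

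\begin{Theorem}[Convergence of the whole solution]\label{main}
Let Assumption \ref{A} hold with $p\ge2$, $1\le r\le p$ and $\gamma_1+\gamma_2<1$. Put $\Delta_{i,n}:=e_{i,n}+\rho_n$. Then, for all $1\le i\le n$,
\begin{align}
\|Y^{i,n}-Y^i\|_{\Sp}+\Big\|\sup_{0\le t\le T}\W_r(L_n[\Ybf^n_t],\mu_t)\Big\|_p&\le C\Delta_{i,n},\label{mainY}\\
\|V^{i,n}-V^i\mathbf e_i\|_{\Hp}+\|K^{i,n}-K^i\|_{\Sp}&\le C\Big(\Delta_{i,n}+\sqrt{\Lambda\Delta_{i,n}}\Big).\label{mainZ}
\end{align}
Moreover, $\rho_n\le C\Lambda\eps_n$, and $\rho_n\to0$ even when $r=p$.
\end{Theorem}

\begin{proof}
The assertions on $\rho_n$ are those of Theorem \ref{LLN}.

\step1 \textit{Proof of \eqref{mainY}.} Put $w_t:=\W_r(L_n[\Ybf^n_t],\mu_t)$ and $\bar e(t):=\big\||\Ybf^n_t-\Ybf_t|_{p,n}\big\|_p$. Fix $[a,b]$ with $b-a\le\ell$, and take norms and Snell envelopes on this interval. The triple $(Y^i,V^i\mathbf e_i,K^i)$ solves its equation in the larger filtration $\mathbb F^n$ as well. By Lemma \ref{reduction},
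\[
Y^{i,n}=\Yc^i\big[L_n[\Ybf^n],Y^{i,n}_b\big],\qquad Y^i=\Yc^i\big[\mu,Y^i_b\big].
\]
So Lemma \ref{vector} gives
\[
\|\Ybf^n-\Ybf\|_*\le\theta\|\Rc w\|_{\Sp}+C\bar e(b).
\]
On the other hand, $w_t\le|\Ybf^n_t-\Ybf_t|_{p,n}+\W_r(L_n[\Ybf_t],\mu_t)$, and \eqref{snell} gives
\[
\|\Rc w\|_{\Sp}\le\|\Ybf^n-\Ybf\|_*+2\rho_n .
\]
All these norms are finite, $\theta<1$, and $\bar e(a)\le\|\Ybf^n-\Ybf\|_*$. Hence
\[
\bar e(a)+\|\Rc w\|_{\Sp}\le C\big(\bar e(b)+\rho_n\big).
\]
For a single particle, Lemma \ref{frozen} now yields
\[
\|Y^{i,n}-Y^i\|_{\Sp}\le C\big(\|Y^{i,n}_b-Y^i_b\|_p+\bar e(b)+\rho_n\big).
\]
Iterating the last two inequalities backward over $\lceil T/\ell\rceil$ intervals proves \eqref{mainY}.

\step2 \textit{Proof of \eqref{mainZ}.} Apply Proposition \ref{sqrt} on $[0,T]$ to $(Y^{i,n},V^{i,n},K^{i,n})$, with $(Y^i,V^i\mathbf e_i,K^i)$ as the primed solution. The frozen drivers differ by at most $C_fw$. By Step 1, the number $\Delta$ in that proposition is therefore at most $C\Delta_{i,n}$. Since $\|K^i_T\|_p\le C\Lambda$ by \eqref{apriori}, we obtain \eqref{mainZ}.
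\end{proof}

To express the result in terms of laws, put $\Theta^{i,n}:=(Y^{i,n},V^{i,i,n},K^{i,n})$ and $\Theta:=(Y,V,K)$. The off-diagonal integrands are already controlled by \eqref{mainZ}. We measure the distance between two such triples by
\[
(y-y')^*+\|v-v'\|_{L^2([0,T];\Hb)}+(k-k')^*,
\]
that between two paths $y,y'$ by $(y-y')^*$, and that between finite families by the sum over their members. Let $\mathbb W_p$ be the corresponding Wasserstein distance, that is, the infimum over all couplings of the $L^p$ norm of the distance. Convergence for $\mathbb W_p$ implies weak convergence, with the Skorohod topology on the components $Y$ and $K$.

\begin{Theorem}[Propagation of chaos]\label{chaos}
Let the hypotheses of Theorem \ref{main} hold.
\begin{itemize}
\item[(i)] If $e_{i,n}\to0$ for each $i$, then $\mathbb W_p\big(\mathrm{Law}(\Theta^{1,n},\dots,\Theta^{k,n}),\P_\Theta^{\otimes k}\big)\to0$ for each $k$.
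\item[(ii)] If $\xi^{i,n}=\xi^i$ for all $i\le n$, then for all $k\le n$,
\begin{align*}
\mathbb W_p\big(\mathrm{Law}(Y^{1,n},\dots,Y^{k,n}),\P_Y^{\otimes k}\big)&\le Ck\Lambda\,\eps_n,\\
\mathbb W_p\big(\mathrm{Law}(\Theta^{1,n},\dots,\Theta^{k,n}),\P_\Theta^{\otimes k}\big)&\le Ck\Lambda\sqrt{\eps_n}.
\end{align*}
\end{itemize}
\end{Theorem}

\begin{proof}
Couple $\Theta^{i,n}$ with $\Theta^i$, and use Theorem \ref{main} and $\eps_n\le1$.
\end{proof}

\subsection{Optimality of the rates}

We show that neither rate in Theorem \ref{chaos}(ii) can be improved over the class of data in Assumption \ref{A}, however small $\gamma_2>0$ is.

\begin{Theorem}[Lower bounds]\label{lower}
Let $T=2$, $p\ge2$, $1\le r\le p$, $\gamma_1=0$ and $\gamma_2\in(0,1)$. For every sufficiently large $n$ there are bounded data $(\xi,0,h)$ satisfying Assumption \ref{A}, with $\Lambda\le36$ and $h(2,\cdot,\cdot)=\xi$, for which the following holds. The solution of \eqref{MF} has $Z=0$ on $[1,2]$ and $K_2=1$, while the solution of \eqref{PS} with $\xi^{i,n}=\xi^i$ satisfies
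\begin{equation}\label{low}
Y^{1,n}_0-Y_0\ge c\,\eps_n,\qquad \E\int_1^2|Z^{1,1,n}_t|^2dt\ge c\,\eps_n,\qquad \E|K^{1,n}_2-1|^2\ge c\,\eps_n .
\end{equation}
Consequently,
\[
\mathbb W_p(\P_{Y^{1,n}},\P_Y)\ge c\,\eps_n,\qquad \mathbb W_p(\P_{\Theta^{1,n}},\P_\Theta)\ge c\sqrt{\eps_n}.
\]
If $p>2r$, the data do not depend on $n$.
\end{Theorem}

\begin{proof}
The bounds on $\mathbb W_p$ follow from \eqref{low}, because $Y_0$, $Z|_{[1,2]}$ and $K_2$ are deterministic and $p\ge2$. To prove \eqref{low}, we build an obstacle that reacts to a sampling error of size $\alpha$ by oscillating with amplitude of order $\alpha$ and frequency of order $\alpha^{-1/2}$.

\step1 \textit{The data.} Let $\lambda$ be a finitely supported probability measure on $\{0,8,16,\dots\}$, to be chosen in Step 3. Let $\xi$ be a function of $B_1$ with law $\lambda$. Let $\Pi:\R\to\R$ be the continuous function that equals $8j$ on $[8j,8j+4]$ and is affine on $[8j+4,8j+8]$, for each $j\in\mathbb Z$. It is $2$-Lipschitz, and hence so is
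\[
d(\mu):=1\wedge\W_r(\mu\circ\Pi^{-1},\lambda),\qquad\mu\in\mathcal P_r(\R).
\]
Define $\psi:[0,1]\times\R\to\R$ by
\[
\psi(0,x):=0,\qquad\psi(4^{-k},x):=4^{-k}\big(2+\cos(2^kx)\big),\quad k\ge0,
\]
and by affine interpolation in the first variable on each interval $[4^{-k-1},4^{-k}]$. The slopes in that variable are at most $2+5/3<4$ in absolute value. Furthermore,
\begin{equation}\label{psi}
\alpha\le\psi(\alpha,x)\le3\alpha,\qquad|\psi_{xx}|\le1,\qquad\int_0^{2\pi}\psi_x(\alpha,x)^2dx\ge\frac\alpha2 .
\end{equation}
For the last bound, write $\alpha=\beta4^{-k}+(1-\beta)4^{-k-1}$ with $\beta\in[0,1]$. By orthogonality, the integral equals $\pi4^{-k}(\beta^2+(1-\beta)^2/4)\ge\pi4^{-k}/5$.

Put $\kappa:=\gamma_2/8$ and
\[
h(t,y,\mu):=\ind_{[1,2]}(t)\Big\{\xi+(2-t)\big(1+\kappa\,\psi(d(\mu),B_t)\big)\Big\}.
\]
This obstacle is adapted, c\`adl\`ag and $\gamma_2$-Lipschitz in $\mu$. As $0\le h\le\xi+4$, we have $\Lambda\le2\|\xi\|_p+4$.

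\step2 \textit{The solutions.} The variable $\alpha_n:=1\wedge\W_r(L_n[(\xi^1,\dots,\xi^n)],\lambda)$ is $\Fc^n_1$-measurable. Define
\[
Y^{i,n}_t:=\begin{cases}
\xi^i+(2-t)\big(1+\kappa\,\psi(\alpha_n,B^i_t)\big),&t\in[1,2],\\
\E[Y^{i,n}_1\mid\Fc^n_t],&t\in[0,1).
\end{cases}
\]
For $t\in[1,2]$ we have $Y^{i,n}_t\in[\xi^i,\xi^i+4]$. Hence $\Pi(Y^{i,n}_t)=\xi^i$ and $d(L_n[\Ybf^n_t])=\alpha_n$, so every particle coincides with its obstacle on $[1,2]$. By It\^o's formula, the dynamics in \eqref{PS} holds there with
\[
Z^{i,i,n}_t=\kappa(2-t)\psi_x(\alpha_n,B^i_t),\qquad
dK^{i,n}_t=\Big(1+\kappa\psi(\alpha_n,B^i_t)-\frac\kappa2(2-t)\psi_{xx}(\alpha_n,B^i_t)\Big)dt,
\]
all other integrands being zero. By \eqref{psi}, $K^{i,n}$ is increasing on $[1,2]$. Before time $1$ the obstacle is zero and $Y^{i,n}$ is a nonnegative martingale, so we take $K^{i,n}=0$ on $[0,1]$. We have thus found the unique solution of \eqref{PS}. The same verification shows that these formulas with $\alpha_n$ replaced by $0$ give the solution of \eqref{MF}. In particular, $Z=0$ on $[1,2]$ and $K_2=1$.

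We claim that the three left-hand sides in \eqref{low} are at least $c\,\E\alpha_n$. First,
\[
Y^{1,n}_0-Y_0=\kappa\,\E\psi(\alpha_n,B^1_1)\ge\kappa\,\E\alpha_n .
\]
Second, for $t\in[3/2,2]$, the conditional density of $B^1_t$ modulo $2\pi$ given $\Fc^n_1$ is bounded below by a positive absolute constant. Since $\psi$ is $2\pi$-periodic in $x$, \eqref{psi} gives $\E\int_1^2|Z^{1,1,n}_t|^2dt\ge c\,\E\alpha_n$. Third,
\[
K^{1,n}_2-1=\kappa\,\psi(\alpha_n,B^1_1)+\int_1^2Z^{1,1,n}_tdB^1_t,
\]
and the two terms on the right are orthogonal in $L^2$. This proves the claim.

\step3 \textit{The choice of $\lambda$.} It remains to arrange that $\|\xi\|_p\le16$ and $\E\alpha_n\ge c\,\eps_n$.

Suppose that $p<2r$. Let $\lambda$ give mass $1/(2n)$ to $x:=8\lceil n^{1/p}\rceil$ and the remaining mass to $0$. Then $\|\xi\|_p\le16$. The empirical mass of $x$ is a multiple of $1/n$, so it differs from $1/(2n)$ by at least $1/(2n)$. Therefore $\alpha_n\ge1\wedge x(2n)^{-1/r}\ge\eps_n$.

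Suppose that $p\ge2r$. Put $J:=1$ if $p>2r$, and $J:=\lfloor(\log_2n)/(4r)\rfloor$ if $p=2r$. Let $\lambda$ give mass $\lambda_k:=2^{-2kr}/J$ to $x_k:=8\cdot2^k$, for $1\le k\le J$, and the remaining mass to $0$. In the first case $\xi\le16$, and in the second $\|\xi\|_p=8$. For large $n$ we have $J\ge1$ and $1/n\le\lambda_k\le1/4$. Let $\hat\lambda_k$ be the empirical mass of $x_k$. Distinct atoms $x,y$ of $\lambda$ satisfy $|x-y|^r\ge2^{-r-1}(x^r+y^r)$. Under any coupling of $\lambda$ with the empirical measure, exactly one of the two coordinates equals $x_k$ with probability at least $|\hat\lambda_k-\lambda_k|$. Hence
\[
\alpha_n^r\ge1\wedge S,\qquad S:=\sum_{k=1}^J2^{kr}|\hat\lambda_k-\lambda_k| .
\]
The binomial variable $n\hat\lambda_k$ has variance between $\frac34n\lambda_k$ and $n\lambda_k$, and fourth central moment at most $4(n\lambda_k)^2$. H\"older's inequality gives $\E|\hat\lambda_k-\lambda_k|\ge c\sqrt{\lambda_k/n}$. Since $2^{kr}\sqrt{\lambda_k/n}=(Jn)^{-1/2}$, we get
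\[
c\sqrt{J/n}\le\E S\le\|S\|_2\le\sqrt{J/n}\le1 .
\]
By the Paley--Zygmund inequality, $\P(S\ge\frac12\E S)\ge c$. Thus $\E\alpha_n\ge c(J/n)^{1/(2r)}\ge c\,\eps_n$.
\end{proof}

\begin{Remark}
For $r=p$, Theorem \ref{lower} shows that the convergence in Theorem \ref{main} has no rate that depends only on $\Lambda$ and the structural constants. Note also that the obstacle in the example is random. We do not claim that the square root in \eqref{mainZ} is necessary in the smaller class of deterministic coefficients.
\end{Remark}

\appendix
\section{Estimates for reflected BSDEs}

We work on $[a,b]\subset[0,T]$ in the filtration $\mathbb F^n$. Quadratic variations start from $0$ at time $a$.

We use the Garsia--Neveu lemma \cite[VI.99]{DM82} in the following form. Let $A$ be an integrable adapted nondecreasing c\`adl\`ag process with $A_{a-}=A_a=0$, let $\Xi\ge0$ be a random variable, and let $q\ge1$. Then $\|A_b\|_q\le q\|\Xi\|_q$ in each of the following cases:
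\begin{itemize}
\item $A$ is predictable and $\E_t[A_b-A_t]\le\E_t[\Xi]$ for all $t$;
\item $\E_\tau[A_b-A_{\tau-}]\le\E_\tau[\Xi]$ for all stopping times $\tau$ with values in $[a,b]$.
\end{itemize}
Together with the BDG inequality, it has two standard consequences. Let $P\in\Sp$ be a supermartingale with Doob--Meyer decomposition $P=P_a+M^P-A^P$. Taking $A=A^P$ and $\Xi=2P^*$ gives
\begin{equation}\label{DM}
\|A^P_b\|_p+\|M^P\|_{\Sp}+\big\|[P]_b^{1/2}\big\|_p\le C_p\|P\|_{\Sp}.
\end{equation}
Next, let $M=M(V)$ with $V\in\mathcal H^2$. Taking $(A,\Xi)=(\langle M\rangle,[M]_b)$, and then $A=[M]$ and $\Xi=\langle M\rangle_b+\sup_t|M_t-M_{t-}|^2$, gives
\begin{equation}\label{BR}
c_p\|V\|_{\Hp}\le\|M\|_{\Sp}\le C_p\Big(\|V\|_{\Hp}+\big\|\sup_t|M_t-M_{t-}|\big\|_p\Big).
\end{equation}
We also use the following consequence of the Meyer--Tanaka formula \cite[Theorem IV.68]{Protter}: for every semimartingale $X$,
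\begin{equation}\label{tanaka}
X_t^+\le X_b^+-\int_t^b\ind_{\{X_{s-}>0\}}dX_s .
\end{equation}

In this appendix, \emph{data} $(\zeta,g,L)$ consist of $\zeta\in L^p(\Fc^n_b)$, an obstacle $L\in\Sp$, and a progressively measurable driver $g(t,y,v)$ which is $C_f$-Lipschitz in each of $y\in\R$ and $v\in\Hb^n$, with $\|g(\cdot,0,0)\|_{\Hp}<\infty$. A \emph{solution} is a triple $(Y,V,K)\in\Sp\times\Hp\times\Ap$ such that
\begin{equation}\label{RBSDE}
\begin{cases}
dY_t=-g(t,Y_t,V_t)dt-dK_t+dM(V)_t,\qquad Y_b=\zeta,\\[2pt]
Y\ge L\ \text{ on }[a,b),\qquad\int_a^b(Y_{t-}-L_{t-})dK_t=0 .
\end{cases}
\end{equation}
Given a second solution $(Y',V',K')$ with data $(\zeta',g',L')$, we write
\begin{gather*}
D:=Y-Y',\qquad\hat V:=V-V',\qquad\hat K:=K-K',\qquad\hat M:=M(\hat V),\\
\hat g_t:=(g-g')(t,Y'_t,V'_t),\qquad\phi_t:=g(t,Y_t,V_t)-g'(t,Y'_t,V'_t).
\end{gather*}
Then $dD=-\phi\,dt-d\hat K+d\hat M$, and
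\begin{equation}\label{young}
|\phi|\le C_f(|D|+|\hat V|)+|\hat g|,\qquad2|D||\phi|\le\tfrac12|\hat V|^2+CD^2+|\hat g|^2 .
\end{equation}
Since $\hat K$ is predictable, it has no jump in common with $\hat M$. Therefore
\begin{equation}\label{nojump}
d[D]\ge d[\hat M],\qquad\sup_t|\hat M_t-\hat M_{t-}|\le2D^* .
\end{equation}

\begin{Proposition}[Domination by a supermartingale]\label{domination}
There are $\ell_0\in(0,1]$ and $C$, depending only on $p$ and $C_f$, such that the following holds whenever $b-a\le\ell_0$. Let $P\in\Sp$ be a supermartingale with $P\ge|L-L'|$ on $[a,b)$ and $P_b\ge|\zeta-\zeta'|$. Then there is a nonnegative martingale $Q$ such that
\[
|Y-Y'|\le P+Q,\qquad\|Q\|_{\Sp}\le C\sqrt{b-a}\,\big(\|P\|_{\Sp}+\|\hat g\|_{\Hp}\big).
\]
\end{Proposition}

\begin{proof}
Consider the disjoint predictable subsets of $(a,b]\times\Omega^{\mathbb N}$
\[
\Gamma^+:=\{D_->P_-\},\qquad\Gamma^-:=\{D_-<-P_-\},
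\]
and let $\Gamma$ be their union. On $\Gamma^+$ we have $Y_->Y'_-+P_-\ge L'_-+P_-\ge L_-$, so $dK$ does not charge $\Gamma^+$. Symmetrically, $dK'$ does not charge $\Gamma^-$. Hence
\begin{equation}\label{signs}
\ind_{\Gamma^+}d\hat K\le0,\qquad\ind_{\Gamma^-}d\hat K\ge0,\qquad\ind_\Gamma D_-\,d\hat K\le0 .
\end{equation}
All the stochastic integrals against $\hat M$ and $M^P$ below are true martingales, by the BDG inequality and because $D,P\in\mathcal S^2$.

\step1 \textit{A pointwise bound.} Apply \eqref{tanaka} to $X=D-P$ and to $X=-D-P$. In both cases $X_b^+=0$. By \eqref{signs} and $dA^P\ge0$, taking conditional expectations gives
\[
(\pm D_t-P_t)^+\le\E_t\int_t^b\ind_{\Gamma^\pm}|\phi_s|ds .
\]
Thus $|D|\le P+Q$, where $Q_t:=\E_t\int_a^b\ind_\Gamma|\phi_s|ds$.

\step2 \textit{An energy estimate on $\Gamma$.} Apply \eqref{tanaka} to $X=D^2-P^2$. Here $\{X_->0\}=\Gamma$ and $X_b^+=0$. By It\^o's formula,
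\[
0\le\int_t^b\ind_\Gamma\Big(2D_-\phi\,ds+2D_-d\hat K-2D_-d\hat M-d[D]+2P_-dM^P-2P_-dA^P+d[P]\Big).
\]
The terms in $d\hat K$ and $dA^P$ are nonpositive. By \eqref{nojump} and the predictability of $\Gamma$,
\[
\E_t\int_t^b\ind_\Gamma|\hat V_s|^2ds\le\E_t\Big[2\int_t^b\ind_\Gamma|D_s||\phi_s|ds+[P]_b\Big].
\]
Using \eqref{young} and $b-a\le1$, we obtain
\[
\E_t\int_t^b\ind_\Gamma|\hat V_s|^2ds\le C\,\E_t\Big[(D^*)^2+\int_a^b|\hat g_s|^2ds+[P]_b\Big].
\]
The Garsia--Neveu lemma with $q=p/2$ and \eqref{DM} now yield
\begin{equation}\label{energy}
\|\ind_\Gamma\hat V\|_{\Hp}\le C\big(\|D\|_{\Sp}+\|P\|_{\Sp}+\|\hat g\|_{\Hp}\big).
\end{equation}

\step3 \textit{Conclusion.} By the inequalities of Doob and Cauchy--Schwarz, $\|Q\|_{\Sp}\le2\sqrt{b-a}\,\|\ind_\Gamma\phi\|_{\Hp}<\infty$. Combining this with \eqref{young}, \eqref{energy} and $|D|\le P+Q$, we get
\[
\|Q\|_{\Sp}\le C\sqrt{b-a}\,\big(\|Q\|_{\Sp}+\|P\|_{\Sp}+\|\hat g\|_{\Hp}\big).
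\]
It suffices to choose $\ell_0$ with $C\sqrt{\ell_0}\le1/2$.
\end{proof}

The estimate \eqref{energy} is linear because it is restricted to $\Gamma$. Without this restriction a square root appears, as in the Brownian $L^2$ estimate of \cite{ekppq97}.

\begin{Proposition}[Estimate of the other components]\label{sqrt}
For any $[a,b]\subset[0,T]$, put $\Delta:=\|D\|_{\Sp}+\|\hat g\|_{\Hp}$. Then, with $C=C(p,T,C_f)$,
\[
\|\hat V\|_{\Hp}+\|\hat M\|_{\Sp}+\|\hat K\|_{\Sp}\le C\Big(\Delta+\sqrt{\Delta\|K'_b\|_p}\Big).
\]
\end{Proposition}

\begin{proof}
It\^o's formula and \eqref{nojump} give
\begin{equation}\label{ito}
\E_t\int_t^b|\hat V_s|^2ds\le\E_t\Big[D_b^2+2\int_t^b|D_s||\phi_s|ds+2\int_t^bD_{s-}d\hat K_s\Big].
\end{equation}
The last integral is at most $D^*(K_b+K'_b)$. By \eqref{young}, the Garsia--Neveu lemma with $q=p/2$ and the Cauchy--Schwarz inequality,
\[
\|\hat V\|_{\Hp}^2\le C\big(\Delta^2+\Delta\|K'_b\|_p+\Delta\|\hat K\|_{\Sp}\big).
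\]
On the other hand, $\hat K_t=D_a-D_t-\int_a^t\phi_sds+\hat M_t$. So \eqref{BR}, \eqref{young} and \eqref{nojump} imply
\[
\|\hat M\|_{\Sp}+\|\hat K\|_{\Sp}\le C\big(\Delta+\|\hat V\|_{\Hp}\big).
\]
Insert this bound in the preceding one, and absorb the term $\Delta\|\hat V\|_{\Hp}$ by Young's inequality.
\end{proof}

The last statement is classical for $p=2$ (see \cite{ho16,qs14}). We give the argument for $p\ge2$.

\begin{Proposition}[Existence and uniqueness]\label{existence}
For all data $(\zeta,g,L)$, equation \eqref{RBSDE} has exactly one solution.
\end{Proposition}

\begin{proof}
Solutions can be restricted and concatenated, so we may assume that $b-a$ is small. Uniqueness follows from Proposition \ref{domination} with $P=0$ and from Proposition \ref{sqrt}.

Suppose first that $g$ does not depend on $(y,v)$. Let $S$ be the Snell envelope of the c\`adl\`ag process
\[
G_t:=\int_a^tg_sds+L_t\ind_{\{t<b\}}+\zeta\ind_{\{t=b\}}.
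\]
Then $|S_t|\le\E_t[G^*]$, so $S\in\Sp$. Write its Doob--Meyer decomposition as $S=S_a+M(V)-K$. By \eqref{DM} and \eqref{BR}, $V\in\Hp$ and $K\in\Ap$. The theory of optimal stopping gives $S_b=G_b$ and $\int_a^b(S_{t-}-G_{t-})dK_t=0$ (see \cite{ek81,ho16}). Hence $(S-\int_a^\cdot g_sds,V,K)$ is a solution.

Consider two such solutions with the same $(\zeta,L)$, whose drivers differ by $\phi$. The optimal stopping representation gives $|D_t|\le\E_t\int_t^b|\phi_s|ds$, and the flatness conditions give $D_-d\hat K\le0$. By \eqref{ito} and the Garsia--Neveu lemma, $\|\hat V\|^2_{\Hp}\le p\|D\|_{\Sp}\|\int_a^b|\phi_s|ds\|_p$. Consequently,
\[
\|D\|_{\Sp}+\|\hat V\|_{\Hp}\le C_p\sqrt{b-a}\,\|\phi\|_{\Hp}.
\]
For a general driver, map $(y,v)\in\Sp\times\Hp$ to the pair $(Y,V)$ associated with the driver $g(t,y_t,v_t)$. By the last estimate this map is a contraction when $b-a$ is small, and its fixed point gives a solution.
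\end{proof}

\end{document}
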